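\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Geometric quantizations and Finsler limits]{The geometric quantizations and the Finsler limits of the frame bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D50, 53C23, 58J50}

\begin{abstract}
When compatible complex structures degenerate to the real polarization of a Lagrangian torus fibration, Hattori computed the pointed measured Gromov-Hausdorff limit of the frame bundle of a prequantum line bundle, assuming a lower bound of the Ricci curvatures. We remove this bound and the integrability, and we allow moving base points and rates of degeneration which depend on the direction. The limit is a Finsler manifold built from a stable norm. In the K\"ahler case the limit at a Bohr-Sommerfeld fiber is Riemannian if and only if the family is asymptotically semiflat on that fiber. On closed manifolds without singular fibers we also find the limit of the spectrum, which in the K\"ahler case is always that of the Gaussian spaces. There we show moreover that the holomorphic sections have a basis localized at the Bohr-Sommerfeld fibers as soon as the fibers shrink.
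\end{abstract}
\maketitle

\section{Introduction}
This article concerns the geometry of a prequantum line bundle when a K\"ahler polarization degenerates to a real one. Let $(X,\omega)$ be a symplectic manifold of dimension $2n$, and $(L,\nabla,h)$ a hermitian line bundle with a unitary connection of curvature $-\ii\omega$. An $\omega$-compatible almost complex structure $J$ gives the metric $g_J=\omega(\cdot,J\cdot)$ on $X$, and a connection metric $\hat g_J$ on the unit frame bundle $S\subset L$. Let $\mu\colon X\to Y$ be a smooth map to an $n$-manifold whose regular fibers are compact connected Lagrangian submanifolds. A regular fiber is a {\it strict $m$-BS fiber} if the holonomy group of $L$ along it has order $m<\infty$. The Bohr-Sommerfeld fibers are those with $m=1$.

In many situations the dimension of the space of holomorphic sections equals the number of Bohr-Sommerfeld fibers; see Andersen \cite{And} and Fujita, Furuta and Yoshida \cite{FFY}. For special families of complex structures, the sections themselves are known to concentrate on these fibers. This was shown for toric varieties by Baier, Florentino, Mour\~ao and Nunes \cite{BFMN}, for abelian varieties by Baier, Mour\~ao and Nunes \cite{BMN}, and for structures invariant along the fibers by Yoshida \cite{Yos}.

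Hattori \cite{Hat} gave a metric interpretation of this phenomenon. In action-angle coordinates $(x,\theta)$, the structure $J$ is encoded by a complex symmetric matrix $A(x,\theta)$ with ${\rm Im}A>0$. He considered families $\{J_s\}_{s>0}$ satisfying a condition $\spadesuit$, which says that
\[
A_s=sA^0+O(s^2),\qquad {\rm Im}A^0>0 .
\]
He assumed further that the $J_s$ are integrable and that ${\rm Ric}_{g_{J_s}}\ge\kappa g_{J_s}$ for a constant $\kappa$. He proved that $(S,\hat g_{J_s})$, pointed over a strict $m$-BS fiber, converges to $\R^n\times S^1$ with the metric
\begin{equation}\label{hattori}
g_{m,\infty}=\frac{(dt)^2}{m^2(1+|y|^2)}+|dy|^2 ,
\end{equation}
and that the limit over the other regular fibers is the Euclidean space.

The curvature bound is a strong restriction. By \cite[Proposition 7.6]{Hat} it holds only if ${\rm Im}A^0$ is independent of $\theta$, in which case the family is called {\it asymptotically semiflat}. Under this assumption, on closed manifolds without singular fibers, Hattori and Yamashita \cite{HY1} proved the spectral convergence of the $\delb$-Laplacians on $L^k$, and the convergence of the spaces of holomorphic sections for large $k$. They also treated almost complex structures, again with semiflatness and a Ricci bound. Singular fibers were treated for certain toric families in \cite{HY2}, and for Ricci-flat $K3$ surfaces in \cite{HatK3}.

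We now state our results, none of which assumes a curvature bound. For $A=P+\ii Q$ and $\xi,\eta\in\R^n$ put
\begin{equation}\label{H}
H_A(\xi,\eta):=\xi\cdot Q\xi+(\eta+P\xi)\cdot Q^{-1}(\eta+P\xi).
\end{equation}
Given a regular fiber $X_c=\{c\}\times T^n$, define a norm $N$ on $\R^{2n}$ by
\begin{equation}\label{Nintro}
N(\xi,\eta)^2:=\inf_{v\in C^\infty(T^n)}\ \max_{\theta\in T^n}
H_{A^0(c,\theta)}(\xi,\eta+\del_\theta v).
\end{equation}
For $m<\infty$, let $S_{m,N}$ be $\R^n\times(\R/\frac{2\pi}{m}\Z)$ with the Finsler metric whose dual norm at $(y,t)$ is
\begin{equation}\label{F}
F^*_y(\xi\cdot dy+\lambda\,dt):=\sqrt{N(\xi,\lambda y)^2+\lambda^2}.
\end{equation}
The group $S^1=\R/2\pi\Z$ acts by translating $t$, and the measure is the product of $dy$ and the Haar probability measure. Let $S_{\infty,N}$ be $\R^n$ with the norm dual to $N(\cdot,0)$, the measure $dy$ and the trivial action. If $N$ is the standard Euclidean norm, these are Hattori's spaces.

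\begin{thm}\label{main1}
Let $\{J_s\}$ be $\omega$-compatible almost complex structures satisfying $\spadesuit$ near a regular fiber $X_c$. Let $m\le\infty$ be the order of the holonomy group of $L|_{X_c}$, and $u\in S|_{X_c}$. Then
\[
\left(S,\ \hat g_{J_s},\ \frac{{\rm vol}_{\hat g_{J_s}}}{(2\pi)^{n+1}s^{n/2}},\ u\right)
\longrightarrow (S_{m,N},0)\qquad(s\to0)
\]
in the pointed $S^1$-equivariant measured Gromov-Hausdorff topology.
\end{thm}

Thus the holonomy alone determines the $S^1$-action on the limit, while the metric remembers $A^0$. We prove a more general statement, Theorem \ref{general}, in which the base point may move and the fibers may shrink at unrelated rates in different directions.

The next result shows that the curvature bound is exactly what is needed to obtain \eqref{hattori}. We call $A^0(c,\cdot)$ {\it closed} if the $1$-forms $A^0_{ij}(c,\theta)d\theta^j$ on $T^n$ are closed. This is automatic when the $J_s$ are integrable.

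\begin{thm}\label{main2}
Suppose $m<\infty$ in Theorem \ref{main1}. The following are equivalent.
\begin{itemize}
\item[(i)] $S_{m,N}$ is $S^1$-equivariantly isometric to Hattori's space \eqref{hattori}.
\item[(ii)] $A^0(c,\cdot)$ is closed and ${\rm Im}A^0(c,\cdot)$ is constant.
\end{itemize}
If the $J_s$ are integrable, they are also equivalent to the following.
\begin{itemize}
\item[(iii)] $S_{m,N}$ is isometric to some Riemannian manifold.
\end{itemize}
\end{thm}

The fibers with $m<\infty$ are dense. Hence, by \cite[Proposition 7.6]{Hat}, an integrable family has the limit \eqref{hattori} at all such fibers of a chart if and only if its Ricci curvatures are bounded below there.

The spectrum behaves differently from the distance. Replacing the maximum in \eqref{Nintro} by the mean value over $T^n$ defines a quadratic form $E_c$ on $\R^{2n}$. Let $\kappa_1(c),\ldots,\kappa_n(c)>0$ be its symplectic eigenvalues, so that $E_c=\sum_i\kappa_i(c)(\xi_i^2+\eta_i^2)$ in suitable linear symplectic coordinates. Denote by $Y_k\subset Y$ the set of points whose fibers are Bohr-Sommerfeld for $L^k$.

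\begin{thm}\label{main3}
Let $X$ be closed, $\mu$ have no critical points, and $\{J_s\}$ satisfy $\spadesuit$ near every fiber. For all $k,j\ge1$, the $j$-th eigenvalue of $\nabla^*\nabla$ on $L^k$ converges to the $j$-th smallest of the numbers
\begin{equation}\label{levels}
k\sum_{i=1}^n(2l_i+1)\kappa_i(b)\qquad(b\in Y_k,\ l\in\Z_{\ge0}^n),
\end{equation}
counted with multiplicity. We have $\kappa_i(b)\ge1$, with equality for all $i$ if and only if $A^0(b,\cdot)$ is closed. In particular, if the $J_s$ are integrable, the eigenvalues of the $\delb$-Laplacian converge to the numbers $k(l_1+\cdots+l_n)$, one for each pair $(b,l)$.
\end{thm}

So the spectral limit found in \cite[Theorem 1.1]{HY1} is valid without semiflatness, although the frame bundles then need not converge to \eqref{hattori}.

For the holomorphic sections we can dispense with $\spadesuit$ altogether. Fix Riemannian metrics $g_0$ on $X$ and $g_Y$ on $Y$, let $d_Y$ be the distance of $g_Y$, and put
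\[
\delta(J):=\sup\{|w|_{g_J};\ w\in{\rm Ker}\,d\mu,\ |w|_{g_0}=1\}.
\]

\begin{thm}\label{main4}
Let $X$ be closed and connected, $\mu$ have no critical points, and $k\ge1$. There is $C>0$ with the following property. For every $\omega$-compatible complex structure $J$ with $\delta(J)\le C^{-1}$, the space $H^0(X_J,L^k)$ has a basis $\{\vartheta_b\}_{b\in Y_k}$ of sections of $L^2$-norm one such that
\begin{equation}\label{moment}
\int_X d_Y(\mu(\cdot),b)^2\,|\vartheta_b|^2\,\frac{\omega^n}{n!}\le C\delta(J)^2 .
\end{equation}
As $\delta(J)\to0$, this basis is asymptotically orthonormal, and $|\vartheta_b|^2\omega^n/n!$ converges weakly to the translation invariant probability measure on $\mu^{-1}(b)$.
\end{thm}

It is natural to ask whether the convergence of the polarizations alone would suffice for these results. Section \ref{sec ex} shows that it does not. It does not imply the localization of the sections. Even together with $\delta(J_s)\to0$, it does not keep the $S^1$-orbits over a Bohr-Sommerfeld fiber from collapsing. We obtain no results at singular fibers.

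Our starting point is that the rescaled metrics form a periodic homogenization problem. The norm \eqref{Nintro} is dual to a stable norm in the sense of Federer and Gromov \cite{Fed,Gro}; see \cite{FLS,MNS} for recent work on the rigidity of such norms. We use perturbed test functions as in Evans \cite{Eva}, the oscillating test functions of Murat and Tartar (see \cite{JKO}), and Agmon's weighted estimates \cite{Agm}. The use of the fiberwise Laplacian for localization comes from \cite{FFY,HY1}, and the construction of theta functions by summing over deck transformations is classical, cf.\ \cite{BMN,Yos}.

The article is organized as follows. Sections \ref{sec pol} and \ref{sec norm} contain the preparations. We prove the convergence in Section \ref{sec conv} and characterize the Riemannian limits in Section \ref{sec rig}. Sections \ref{sec spec} and \ref{sec hol} treat the spectrum and the holomorphic sections, and Section \ref{sec ex} gives examples.

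\section{Bohr-Sommerfeld fibers and polarizations}\label{sec pol}
Put $T^n=\R^n/2\pi\Z^n$. A regular fiber has a neighborhood $U=B\times T^n$, where $B\subset\R^n$ is an open ball, on which $\mu=x$ and
\[
\omega=dx_i\wedge d\theta^i,\qquad \nabla=d-\ii\,x\cdot d\theta
\]
in a unitary trivialization of $L$; see \cite{Dui} and \cite[Section 2.4]{HY1}. The holonomy group of $X_c=\{c\}\times T^n$ is generated by the numbers $e^{2\pi\ii c_i}$. Its order is therefore the order of $c$ in $\R^n/\Z^n$, and $c\in Y_k$ if and only if $kc\in\Z^n$.

Let $\HH$ be the space of complex symmetric $n\times n$ matrices with positive definite imaginary part. For a compatible almost complex structure $J$, the bundle $T^{1,0}_JU$ has a unique frame
\[
\frac{\del}{\del\theta^i}+A_{ij}\frac{\del}{\del x_j},\qquad A=P+\ii Q\colon U\to\HH .
\]
On $U$ and on $S|_U=U\times(\R/2\pi\Z)$ we have
\begin{align*}
g_J&={}^td\theta\, Q\,d\theta+{}^t(dx-Pd\theta)\,Q^{-1}(dx-Pd\theta),\\
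\hat g_J&=(dt-x\cdot d\theta)^2+g_J ,
\end{align*}
and $J$ is integrable if and only if
\begin{equation}\label{integrable}
\frac{\del A_{jl}}{\del\theta^i}-\frac{\del A_{il}}{\del\theta^j}
+A_{ip}\frac{\del A_{jl}}{\del x_p}-A_{jp}\frac{\del A_{il}}{\del x_p}=0 ;
\end{equation}
see \cite[Section 7.1]{Hat}. The squared norm of the covector $\xi\cdot dx+\eta\cdot d\theta$ is $H_A(\xi,\eta)$, and the volume form of $\hat g_J$ is $dx\,d\theta\,dt$. If $J$ is integrable, then $\nabla^*\nabla=2\Delta_{\delb}+kn$ on sections of $L^k$ \cite[Section 2]{Hat}.

Let $A_s$ correspond to $J_s$. In these coordinates Hattori's condition reads as follows.
\begin{itemize}
\item[$\spadesuit$] $A_s(x,\theta)$ is smooth on $[0,s_0)\times U$, $A_0=0$, and $A^0:=\del_sA_s|_{s=0}$ takes values in $\HH$.
\end{itemize}
If the $J_s$ are integrable, dividing \eqref{integrable} by $s$ and letting $s\to0$ shows that $A^0(c,\cdot)$ is closed. We shall work with a weaker condition, in which $s$ may also run through a sequence.
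\begin{itemize}
\item[$\clubsuit$] There are positive definite symmetric matrices $D_s$ with $\|D_s\|\to0$ such that $a_s:=D_s^{-1}A_sD_s^{-1}$ takes values in a compact subset of $\HH$ independent of $s$, and $\sup_U|D_s\del_x(a_s)_{ij}|\to0$ for all $i,j$.
\end{itemize}
After shrinking $B$, the condition $\spadesuit$ implies $\clubsuit$ with $D_s=\sqrt s\,I$, and then $a_s\to A^0$ uniformly. Note that $\clubsuit$ restricts neither the ratios of the eigenvalues of $D_s$ nor the $\theta$-derivatives of $a_s$. We will use the identity
\begin{equation}\label{scale}
H_{A_s}(\xi,\eta)=H_{a_s}(D_s\xi,D_s^{-1}\eta).
\end{equation}
The letter $C$ denotes positive constants independent of $s$.

\section{The averaged norms}\label{sec norm}
Let $a=P+\ii Q$ be a smooth map from $T^n$ to a compact subset of $\HH$, and $D$ a positive definite symmetric matrix. Constants in this section depend only on that compact set. Put $\tau=D\theta$ and $\del_\tau=D^{-1}\del_\theta$, and write $\av{\cdot}$ for the mean value over $T^n$. For $\zeta=(\xi,\eta)\in\R^{2n}$ define
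\begin{align*}
N_{a,D}(\zeta)^2&:=\inf_{v\in C^\infty(T^n)}\max_\theta H_{a(\theta)}(\xi,\eta+\del_\tau v),\\
E_{a,D}(\zeta)&:=\inf_{v\in C^\infty(T^n)}\av{H_a(\xi,\eta+\del_\tau v)} .
\end{align*}
Both are unchanged when $D$ is multiplied by a scalar. The function $N_{a,D}$ is a seminorm, being a quotient of a supremum norm.

By the Lax-Milgram theorem and elliptic regularity, the second infimum is attained by a unique $v_\zeta$ with $\av{v_\zeta}=0$, which is linear in $\zeta$. So $E_{a,D}$ is a quadratic form. Put $w_\zeta:=\zeta+(0,\del_\tau v_\zeta)$. Denoting the polarized forms by the same letters, we have for all $v$ and $\zeta'$
\begin{equation}\label{EL}
\av{H_a((0,\del_\tau v),w_\zeta)}=0,\qquad
\av{H_a(\zeta',w_\zeta)}=\av{H_a(w_{\zeta'},w_\zeta)}=E_{a,D}(\zeta',\zeta).
\end{equation}
Since $|D^{-1}l|\ge\|D\|^{-1}$ for $l\in\Z^n\setminus\{0\}$, we also have
\begin{equation}\label{corr}
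\av{|w_\zeta|^2}\le C|\zeta|^2,\qquad \av{v_\zeta^2}\le C\|D\|^2|\zeta|^2 .
\end{equation}

\begin{prop}\label{norms}
Put $N=N_{a,D}$, $E=E_{a,D}$ and $\rho=\max_{i,j,l,\theta}|\del_{\tau^i}a_{jl}-\del_{\tau^j}a_{il}|$.
\begin{itemize}
\item[(i)] $C^{-1}|\zeta|^2\le H_{\av a}(\zeta)\le E(\zeta)\le N(\zeta)^2\le C|\zeta|^2$.
\item[(ii)] $E(\zeta)-H_{\av a}(\zeta)\le C\|D\|^2\rho^2|\zeta|^2$, and $E=H_{\av a}$ if and only if $\rho=0$.
\item[(iii)] The symplectic eigenvalues of $E$ are at least $1$. They are all equal to $1$ if and only if $E=H_{\av a}$.
\end{itemize}
\end{prop}
\begin{proof}
Put $z:=\av Q^{-1}(\eta+\av P\xi)$ and $\beta:=\eta+P\xi-Qz$, so that $\av\beta=0$. We substitute $\eta+\del_\tau v+P\xi=Qz+(\beta+\del_\tau v)$ in \eqref{H}. The cross term has mean zero, hence
\begin{equation}\label{defect}
E(\zeta)=H_{\av a}(\zeta)+\min_v\av{(\beta+\del_\tau v)\cdot Q^{-1}(\beta+\del_\tau v)} .
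\end{equation}
This gives the second inequality of (i). The others are clear, the last by taking $v=0$.

By Fourier expansion, the squared $L^2$-distance from $\beta$ to the $\tau$-gradients is at most $\|D\|^2\av{|d(\beta\cdot d\tau)|^2}$. This gives the estimate in (ii). If $E=H_{\av a}$, then $(P\xi-Qz)\cdot d\tau$ is closed for all $(\xi,z)\in\R^{2n}$ by \eqref{defect}, so $\rho=0$.

For $A\in\HH$ the form $H_A$ is the pullback of the standard one by a linear symplectic map. Hence $\det H_A=1$, and $H_A(\zeta)+H_A(\zeta')\ge2$ whenever $\zeta,\zeta'$ have symplectic product $1$. Applying this with $A=\av a$ to a symplectic basis diagonalizing $E$, we get $\kappa_i\ge1$ from (i). Finally $\det E=\prod\kappa_i^2$, and two positive definite forms $E\ge H_{\av a}$ coincide if and only if their determinants do.
\end{proof}

\section{Convergence}\label{sec conv}
Assume $\clubsuit$. Write $\hat g_s=\hat g_{J_s}$, let $d_s$ be its distance on $S$, and put
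\[
\nu_s:=\frac{{\rm vol}_{\hat g_s}}{(2\pi)^{n+1}\det D_s}.
\]
The spaces $S_{m,N}$ are defined by \eqref{F} for any norm $N$ on $\R^{2n}$, and we denote their distances by $d_N$. The topology is that of \cite[Definition 6.1]{Hat}.

\begin{thm}\label{general}
Let $c_s$ stay in a compact subset of $B$, let $u_s\in S|_{X_{c_s}}$, and suppose that $N_{a_s(c_s,\cdot),D_s}\to N$.
\begin{itemize}
\item[(a)] If there are points $b_s$ of a fixed order $m<\infty$ in $\R^n/\Z^n$ with $D_s^{-1}(c_s-b_s)\to y_0$, then $(S,d_s,\nu_s,u_s)\to(S_{m,N},(y_0,0))$.
\item[(b)] If $\inf_{l\in\Z^n}|D_s^{-1}(jc_s-l)|\to\infty$ for every integer $j\ge1$, then $(S,d_s,\nu_s,u_s)\to(S_{\infty,N},0)$.
\end{itemize}
\end{thm}

This lists all the limits. Indeed, by Proposition \ref{norms}, every sequence has a subsequence along which the norms converge, and a further one satisfying the hypothesis of (a) or of (b). Theorem \ref{main1} is the case $D_s=\sqrt s\,I$, $c_s=c$. There the norms converge to \eqref{Nintro}, and (a) holds with $b_s=c$ or (b) holds, according as the order of $c$ is finite or not.

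\subsection{The approximation maps}
In case (b) we put $m=\infty$ and $b_s=c_s$. Let $\Gamma_m\subset S^1$ be the subgroup of order $m$, with $\Gamma_\infty=S^1$. Set
\[
y:=D_s^{-1}(x-b_s),\qquad S_s(R):=\{|y|\le R\}\subset S|_U .
\]
For fixed $R$ and small $s$ the set $S_s(R)$ is compact. By $\clubsuit$, the metric $\hat g_s$ is uniformly equivalent on $S|_U$ to
\begin{equation}\label{rough}
|dy|^2+|D_sd\theta|^2+(dt-x\cdot d\theta)^2 .
\end{equation}
Therefore $S_s(R)$ has diameter at most $C(R+1)$. Moreover, for fixed $\ell$ and small $s$, a path of length at most $\ell$ starting in $S_s(R)$ stays in $S_s(R+C\ell)$.

\begin{lem}\label{orbit}
For every $R$, the $d_s$-diameters of the $\Gamma_m$-orbits in $S_s(R)$ tend to $0$ uniformly.
\end{lem}
\begin{proof}
(a) As $w$ runs through $\{0,\ldots,m-1\}^n$, the number $2\pi b_s\cdot w$ runs through $\Gamma_m$. The horizontal lift of the loop $r\mapsto(x,\theta+2\pi rw)$, $0\le r\le1$, has length at most $C\|D_s\|$. It changes $t$ by
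\[
2\pi x\cdot w=2\pi b_s\cdot w+O(R\|D_s\|),
\]
which proves the claim.

(b) Fix $x$ with $|y|\le R$, and give $Z:=S|_{X_x}=T^n\times S^1$ its Haar probability measure. For $p\in Z$ put $f:=d_s(p,\cdot)|_Z$. By \eqref{rough}, $|\del_tf|\le1$ and $|D_s^{-1}(\del_\theta+x\del_t)f|\le C$ almost everywhere. If $\bar f$ is the mean of $f$, Parseval's identity gives
\[
\|f-\bar f\|_{L^2(Z)}^2\le\frac{C}{\Lambda_s},\qquad
\Lambda_s:=\inf_{(l,j)\in\Z^{n+1}\setminus\{0\}}\left(j^2+|D_s^{-1}(l+jx)|^2\right).
\]
For any $M$, the terms with $|j|>M$ exceed $M^2$, and those with $j=0$ are at least $\|D_s\|^{-2}$. The infimum of those with $0<|j|\le M$ tends to $\infty$ by the hypothesis. Thus $\Lambda_s\to\infty$, uniformly for $|y|\le R$.

Every point of $Z$ is within distance $C\|D_s\|$ of every $S^1$-orbit in $Z$. So, for fixed $0<\eps<1$ and small $s$, every $d_s$-ball of radius $2\eps$ centered in $Z$ meets $Z$ in a set of measure at least $\eps/\pi$. Averaging over such a ball, we get $|f-\bar f|\le2\eps+C(\eps\Lambda_s)^{-1/2}$ everywhere on $Z$. Since $f(p)=0$, the claim follows.
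\end{proof}

If $m<\infty$, the function $t-b_s\cdot\theta$ is well defined modulo $\frac{2\pi}{m}\Z$. We add a constant so that it vanishes at $u_s$, and from now on call it $t$. Then $(y,\theta,t)$ are coordinates on $S|_U/\Gamma_m$. If $m=\infty$, the coordinate $t$ is absent, and $\del_t$ and $\lambda$ below are to be read as $0$. Define
\[
\phi_s:=(y,t)\colon S|_U\to S_{m,N}.
\]
This map is $S^1$-equivariant. It maps $S_s(R)$ onto $\{|y|\le R\}$, and pushes $\nu_s|_{S_s(R)}$ forward exactly to the measure of $S_{m,N}$ on this set. Also $\phi_s(u_s)$ tends to the stated base point, and can be made equal to it by a translation of $y$ which tends to $0$. Every ball $B(u_s,r)$ lies in $S_s(R)$ for some $R$ independent of small $s$. Hence Theorem \ref{general} follows from the next proposition.

\begin{prop}\label{distance}
For every $R$,
\[
\sup_{p,p'\in S_s(R)}|d_s(p,p')-d_N(\phi_s(p),\phi_s(p'))|\to0 .
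\]
\end{prop}

\subsection{The comparison of the distances}
Put
\[
\Phi_s(y,\theta;\xi,\eta,\lambda):=\sqrt{H_{a_s(c_s,\theta)}(\xi,\eta+\lambda y)+\lambda^2}.
\]
For bounded $y$, these are norms in $(\xi,\eta,\lambda)$ uniformly equivalent to the standard one. Replacing $y$ by $y'$ changes $\Phi_s$ by at most $C|\lambda||y-y'|$.

By $\clubsuit$, $a_s(b_s+D_sy,\theta)-a_s(c_s,\theta)\to0$ uniformly for bounded $y$. The horizontal lift of $\del_\theta$ is $\del_\theta+D_sy\,\del_t$. So \eqref{scale} gives, for $\Gamma_m$-invariant functions $f$ and bounded $y$,
\begin{equation}\label{grad}
|df|_{\hat g_s}=(1+o(1))\,\Phi_s(y,\theta;\del_yf,\del_\tau f,\del_tf),
\end{equation}
where $\del_\tau=D_s^{-1}\del_\theta$. The convergence of the norms gives
\begin{equation}\label{cell}
\inf_{v\in C^\infty(T^n)}\max_\theta\Phi_s(y,\theta;\xi,\del_\tau v,\lambda)\longrightarrow F^*_y(\xi,\lambda).
\end{equation}

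\begin{proof}[Proof of Proposition \ref{distance}]
By compactness it suffices to take $p_s,p_s'\in S_s(R)$ along a sequence $s\to0$, with $\phi_s(p_s)\to p$, $\phi_s(p'_s)\to p'$ and $d_s(p_s,p'_s)\to\ell$, and to show that $\ell=d_N(p,p')$. Choose $R'$ so large that all paths in $S$ from $p_s$ of length at most $\ell+1$, and all paths in $S_{m,N}$ from $p$ of length at most $d_N(p,p')+1$, stay in $\{|y|<R'-1\}$. We work on $\{|y|\le R'\}$.

{\it The inequality $\ell\le d_N(p,p')$.} We smooth the $1$-Lipschitz function $d_s(p_s,\cdot)$ and average it over $\Gamma_m$. By Lemma \ref{orbit}, we obtain smooth $\Gamma_m$-invariant functions $f_s$ such that, uniformly,
\[
|df_s|_{\hat g_s}\le1+o(1),\qquad f_s-d_s(p_s,\cdot)\to0 .
\]
By \eqref{grad}, the derivatives $\del_yf_s$, $\del_\tau f_s$, $\del_tf_s$ are uniformly bounded. In particular the oscillation of $f_s$ in $\theta$ is $O(\|D_s\|)$. Along a subsequence, $f_s$ therefore converges uniformly to a function $f(y,t)$, and $f(p')-f(p)=\ell$.

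Let $f_s^r$ and $f^r$ be the mollifications at scale $r<1$ in the variables $(y,t)$ only. For $|y|\le R'-1$, the convexity of $\Phi_s$ and its Lipschitz dependence on $y$ give
\[
\Phi_s(y,\theta;\del_yf_s^r,\del_\tau f_s^r,\del_tf_s^r)\le1+Cr+o(1).
\]
For fixed $r$, the derivatives $\del_yf_s^r$ and $\del_tf^r_s$ converge uniformly to $\del_yf^r$ and $\del_tf^r$, which do not depend on $\theta$. Taking $v=f_s^r(y,\cdot,t)$ in \eqref{cell}, we get $F^*(df^r)\le1+Cr$. Hence $f^r(p')-f^r(p)\le(1+Cr)d_N(p,p')$, and we let $r\to0$.

{\it The inequality $\ell\ge d_N(p,p')$.} Fix $0<\eps<1$. Since $F^*$ is continuous, mollifying $d_N(p,\cdot)$ gives a smooth function $f(y,t)$ with
\[
F^*(df)\le1+\eps,\qquad f(p')-f(p)\ge d_N(p,p')-\eps .
\]
Take a finite smooth partition of unity $\{\chi_\alpha(y,t)\}$ on $\{|y|\le R'\}$, so fine that on the support of $\chi_\alpha$ the triple $(y,\del_yf,\del_tf)$ is within $\eps$ of one of its values $(y_\alpha,\xi_\alpha,\lambda_\alpha)$. By \eqref{cell}, for small $s$ there are $v_{\alpha,s}\in C^\infty(T^n)$ with $v_{\alpha,s}(0)=0$ and
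\[
\max_\theta\Phi_s(y_\alpha,\theta;\xi_\alpha,\del_\tau v_{\alpha,s},\lambda_\alpha)\le1+2\eps .
\]
Then $|\del_\tau v_{\alpha,s}|\le C$, and so $|v_{\alpha,s}|\le C\|D_s\|$. Put $f_s:=f+\sum_\alpha\chi_\alpha v_{\alpha,s}$. We have $f_s\to f$ uniformly, and
\[
(\del_yf_s,\del_\tau f_s,\del_tf_s)=\sum_\alpha\chi_\alpha\,(\xi_\alpha,\del_\tau v_{\alpha,s},\lambda_\alpha)+O(\eps)+o(1).
\]
By convexity and \eqref{grad}, $|df_s|_{\hat g_s}\le1+C\eps+o(1)$, with $C$ independent of $\eps$. Integrating along almost minimizing paths from $p_s$ to $p'_s$, we obtain $d_N(p,p')-\eps\le(1+C\eps)\ell$. Now let $\eps\to0$.
\end{proof}

\section{The Riemannian limits}\label{sec rig}
In this section we prove Theorem \ref{main2}. Write $a=P+\ii Q:=A^0(c,\cdot)$, $N=N_{a,I}$ and $E=E_{a,I}$.

The tangent cone of $S_{m,N}$ at $(y,t)$ is the normed space dual to $F^*_y$. If $S_{m,N}$ is isometric to a Riemannian manifold, every $F_y^*$ is therefore Euclidean, by the Mazur-Ulam theorem. Taking $\lambda=1$ in \eqref{F}, we then see that
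\begin{equation}\label{poly}
\xi\mapsto N(\xi,\eta)^2\ \text{ is a polynomial of degree $2$ for every $\eta\in\R^n$}.
\end{equation}

\begin{prop}\label{rigid}
If $a$ is closed and \eqref{poly} holds, then $Q$ is constant.
\end{prop}
\begin{proof}
Put
\[
K(\xi,\eta):=\inf_v\max_\theta\left\{\xi\cdot Q\xi+(\eta+\del_\theta v)\cdot Q^{-1}(\eta+\del_\theta v)\right\}.
\]
This is the square of a norm, and it is even in $\xi$ and in $\eta$ separately. Since $(P-\av P)\xi$ is a gradient, $N(\xi,\eta)^2=K(\xi,\eta+\av P\xi)$.

By \eqref{poly}, $K$ is a polynomial of degree at most $2$ on every translate of the subspace $\{(\xi,\av P\xi)\}$. By evenness, the same holds for $\{(\xi,-\av P\xi)\}$. So, for fixed $\eta$, the function
\[
(\xi,\xi')\mapsto K(\xi+\xi',\eta+\av P(\xi-\xi'))
\]
is a polynomial of degree at most $2$ in each of $\xi$ and $\xi'$, and hence a polynomial. Setting $\xi'=\xi$ shows that $K(\cdot,\eta)$ is a polynomial. It is even and grows quadratically, so it is the sum of $K(0,\eta)$ and a quadratic form. This form is
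\[
\lim_{r\to\infty}r^{-2}K(r\xi,\eta)=K(\xi,0)=\max_\theta\,\xi\cdot Q(\theta)\xi .
\]
Thus there is a constant symmetric matrix $M$ such that
\begin{equation}\label{split}
K(\xi,\eta)=\xi\cdot M\xi+K(0,\eta),\qquad W:=M-Q\ge0 .
\end{equation}

Choose $\eps>0$ with $\eps^2W^{1/2}Q^{-1}W^{1/2}\le I$ on $T^n$, so that $\eps^2WQ^{-1}W\le W$. Since $a$ is closed, for every $\xi$ there is $v$ with $\eps W\xi=\eps\av W\xi+\del_\theta v$. Using this $v$ in the definition of $K$, we get
\[
K(\xi,\eps\av W\xi)\le\max_\theta\ \xi\cdot(M-W+\eps^2WQ^{-1}W)\xi\le\xi\cdot M\xi .
\]
By \eqref{split}, $K(0,\eps\av W\xi)=0$ for every $\xi$, that is, $\av W=0$. As $W\ge0$, we conclude that $Q\equiv M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Clearly (i) implies (iii). In the integrable case $a$ is closed, so (iii) implies (ii) by Proposition \ref{rigid}.

Assume (ii). We recover the computation of \cite{Hat}. Choosing $v$ with $\del_\theta v=(\av P-P)\xi$ gives $N^2\le H_{\av a}$, and equality holds by Proposition \ref{norms}. Write $\av a^{-1}=\Sigma-\ii\,\Theta^{-1}$ with $\Sigma,\Theta$ real symmetric. Then $\Theta=Q+\av PQ^{-1}\av P$ and
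\[
H_{\av a}(\xi,\eta)=(\xi+\Sigma\eta)\cdot\Theta(\xi+\Sigma\eta)+\eta\cdot\Theta^{-1}\eta .
\]
In the coordinates $y'=\Theta^{-1/2}y$ and $t'=m(t-\frac12y\cdot\Sigma y)$, the metric \eqref{F} becomes \eqref{hattori}. This proves (i).

Assume (i), so that \eqref{poly} holds. The isometry descends to the orbit spaces, which are $\R^n$ with the norm dual to $N(\cdot,0)$ and the Euclidean space. By the Mazur-Ulam theorem, it descends to an affine map $y\mapsto Ty+y_1$, and $N(\xi,0)=|{}^tT^{-1}\xi|$. The orbit over $y$ has length
\[
\frac{2\pi}{m}\Big(1+\min_\xi N(\xi,y)^2\Big)^{-1/2}.
\]
Comparing with \eqref{hattori}, we get $\min_\xi N(\xi,y)^2=|Ty+y_1|^2$, and $y=0$ gives $y_1=0$. The polynomial in \eqref{poly} has leading part $N(\xi,0)^2$. Hence, for some $\xi_\eta\in\R^n$,
\[
N(\xi,\eta)^2=|{}^tT^{-1}(\xi-\xi_\eta)|^2+|T\eta|^2 .
\]
By Fubini's theorem, $\{N\le1\}$ has the volume of the Euclidean unit ball of $\R^{2n}$. So does the ellipsoid $\{H_{\av a}\le1\}$, which contains it by Proposition \ref{norms}. These two convex bodies coincide, so $N^2=E=H_{\av a}$. By Proposition \ref{norms} (ii), $a$ is closed, and by Proposition \ref{rigid}, $Q$ is constant.
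\end{proof}

\section{The spectral structures}\label{sec spec}
Let $X$ be closed, $\mu$ have no critical points, and $k\ge1$. Assume that every fiber has a chart on which $\clubsuit$ holds. For each point $b$ of the finite set $Y_k$ we fix such a chart, and put $E_{s,b}:=E_{a_s(b,\cdot),D_s}$.

\begin{thm}\label{spec}
Suppose that $E_{s,b}\to E_b$ for all $b\in Y_k$, and let $\kappa_i(b)$ be the symplectic eigenvalues of $E_b$. Then the eigenvalues of $\nabla^*\nabla$ on $L^k$ converge to the numbers \eqref{levels}. If the $J_s$ are integrable, the conclusion holds with $\kappa_i(b)=1$, whether or not the $E_{s,b}$ converge.
\end{thm}

Under $\spadesuit$ we have $E_{s,b}\to E_{A^0(b,\cdot),I}$. So Theorem \ref{main3} follows from Theorem \ref{spec} and Proposition \ref{norms}.

We extend real quadratic forms to hermitian forms on $\C^{2n}$, and $v_\zeta,w_\zeta$ complex linearly. For $\varphi$ in $\mathcal D:=\{\varphi\in H^1(\R^n);\ |y|\varphi\in L^2\}$ put
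\[
\nabla_0\varphi:=(\del_y\varphi,-\ii ky\varphi),\qquad
\mathcal E_b(\varphi):=\int_{\R^n}E_b(\nabla_0\varphi)\,dy .
\]
The space $C_c^\infty(\R^n)$ is dense in $\mathcal D$. The operator of $\mathcal E_b$ is the Weyl quantization of $E_b(\xi,-ky)$. By the metaplectic invariance of this quantization \cite[Chapter 4]{Fol}, it is unitarily equivalent to $\sum_i\kappa_i(b)(-\del_{y_i}^2+k^2y_i^2)$. Hence the form $\mathcal E:=\bigoplus_b\mathcal E_b$ has the spectrum \eqref{levels}.

Near $b\in Y_k$ we change the trivialization of $L^k$ by $e^{\ii kb\cdot\theta}$, so that $\nabla=d-\ii k(x-b)\cdot d\theta$. Fix pairwise disjoint small balls $B_b$ around the points $b$, on which $|k(x-b)|<\frac12$. Put $y=D_s^{-1}(x-b)$. We represent a section $f$ over $B_b$ by the function $f(y,\theta)$, multiplied by the constant which makes its squared $L^2$-norm equal to $\int\av{|f|^2}dy$. By \eqref{scale}, its energy over $B_b$ is
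\[
\int\av{H_{a_s}(\nabla_sf)}\,dy,\qquad \nabla_sf:=\nabla_0f+(0,\del_\tau f).
\]
Let $\Pi_{s,b}f\in L^2(\R^n)$ be the function $\av{f(y,\cdot)}$ extended by zero, and put $\Pi_s=\bigoplus_b\Pi_{s,b}$. Write $\mathcal E_s(f)=\|\nabla f\|^2_{L^2}$ for the total energy with respect to $g_{J_s}$.

\begin{lem}\label{liminf}
Suppose that $\|f_s\|^2+\mathcal E_s(f_s)\le C$. Then $\|f_s\|-\|\Pi_sf_s\|\to0$. Along a subsequence, $\Pi_sf_s$ converges in $L^2$ to some $\varphi\in\bigoplus_b\mathcal D$. Along any such subsequence, $\mathcal E(\varphi)\le\liminf\mathcal E_s(f_s)$.
\end{lem}
\begin{proof}
In any chart satisfying $\clubsuit$, expand $f_s=\sum_lf_{s,l}(x)e^{\ii l\cdot\theta}$ in the trivialization of Section \ref{sec pol}. The energy bound gives
\[
\sum_l\int\left(|D_s\del_xf_{s,l}|^2+|D_s^{-1}(l-kx)|^2|f_{s,l}|^2\right)dx\le C .
\]
So the $L^2$-norm of $f_s$ over any compact subset of $Y\setminus Y_k$ tends to $0$. Over $B_b$, so does the norm of the sum of the modes $l\ne kb$, which is $f_s-\Pi_{s,b}f_s$. This proves the first assertion. The remaining mode $\Pi_{s,b}f_s$ is bounded in $H^1$ on each ball of $\R^n$, and $|y|\Pi_{s,b}f_s$ is bounded in $L^2$. Rellich's theorem gives the second assertion. Note that also $f_s\to\varphi_b$ in $L^2_{\rm loc}(\R^n\times T^n)$.

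Fix $b$ and $\psi\in C_c^\infty(\R^n,\C^{2n})$. Put $H=H_{a_s(b,\cdot)}$, and $w(y,\theta):=w_{\psi(y)}(\theta)$, using the minimizers of Section \ref{sec norm} for $(a_s(b,\cdot),D_s)$. On the support of $\psi$ we have $H_{a_s}=(1+o(1))H$. By \eqref{EL}, the energy of $f_s$ over $B_b$ is therefore at least
\begin{align*}
&\int\av{2\,{\rm Re}\,H(\nabla_sf_s,w)-H(w)}\,dy-o(1)\\
&\qquad=2\,{\rm Re}\int\av{H(\nabla_0f_s,w)}\,dy-\int E_{s,b}(\psi)\,dy-o(1).
\end{align*}
The coefficients of $H$ do not depend on $y$, and $w$, $\del_yw$ are bounded in $L^2$ by \eqref{corr}. Integrating by parts in $y$, we see that replacing $f_s$ by $\varphi_b$ in the first integral makes an error $o(1)$. By \eqref{EL} again, the right hand side converges to
\[
\int\left(2\,{\rm Re}\,E_b(\nabla_0\varphi_b,\psi)-E_b(\psi)\right)dy .
\]
Let $\psi\to\nabla_0\varphi_b$ in $L^2$, and sum over $b$.
\end{proof}

\begin{lem}\label{limsup}
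For $\varphi\in\bigoplus_bC_c^\infty(\R^n)$ and small $s$ there are sections $f_s$, linear in $\varphi$, with $\|f_s\|\to\|\varphi\|$ and $\mathcal E_s(f_s)\to\mathcal E(\varphi)$.
\end{lem}
\begin{proof}
Over $B_b$ put $f_s(y,\theta):=\varphi_b(y)+v_{\nabla_0\varphi_b(y)}(\theta)$, and put $f_s=0$ elsewhere. By \eqref{corr}, both $f_s-\varphi_b$ and $\nabla_sf_s-w_{\nabla_0\varphi_b}$ are $O(\|D_s\|)$ in $L^2$. The assertion follows from \eqref{EL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
Let $\lambda_{j,s}$ and $\lambda_j$ be the $j$-th eigenvalues of $\mathcal E_s$ and $\mathcal E$. Lemma \ref{limsup} and the min-max principle give $\limsup\lambda_{j,s}\le\lambda_j$.

Next take a sequence realizing $\liminf\lambda_{j,s}$, and apply Lemma \ref{liminf} to the first $j$ orthonormal eigensections and to their linear combinations. Along a subsequence, their images under $\Pi_s$ converge to an orthonormal system, on whose span $\mathcal E(\varphi)\le(\liminf\lambda_{j,s})\|\varphi\|^2$. Hence $\lambda_j\le\liminf\lambda_{j,s}$.

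Now let the $J_s$ be integrable. In the coordinates $(y,\tau)$, the bundle $T^{1,0}$ is spanned by $\del_\tau+a_s\del_y$. So $a_s$ satisfies \eqref{integrable} with $(y,\tau)$ in place of $(x,\theta)$. By $\clubsuit$, the number $\rho$ of Proposition \ref{norms} tends to $0$, and thus $E_{s,b}-H_{\av{a_s(b,\cdot)}}\to0$. Every sequence therefore has a subsequence along which each $E_{s,b}$ converges to a form $H_A$ with $A\in\HH$. The symplectic eigenvalues of such a form are all $1$, and the first part applies.
\end{proof}

\section{Holomorphic sections}\label{sec hol}
In this section we prove Theorem \ref{main4}. No spectral gap is available under its hypothesis. We use instead holomorphic sections without zeros on a covering space, whose winding numbers single out one Bohr-Sommerfeld fiber.

Let $J$ be a compatible complex structure. Let $\tilde X\to\tilde Y$ be the pullback of $\mu$ to the universal cover of $Y$, and $\Gamma=\pi_1(Y)$.

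\begin{lem}\label{cover}
The monodromy of $\Gamma$ on the first homology of the fiber is finite. Every homotopy class of nowhere vanishing sections of $L^k$ over $\tilde X$ contains a square integrable holomorphic section. Moreover
\[
\dim H^0(X_J,L^k)=\frac{1}{n!}\int_X\Big(\frac{k\omega}{2\pi}\Big)^n .
\]
\end{lem}
\begin{proof}
The complex bundle $TX$ is isomorphic to ${\rm Ker}\,d\mu\otimes\C$, which is flat. So its real Chern classes vanish. In particular $L^k\otimes K_X^{-1}$ is positive, and the last formula follows from the Kodaira vanishing and Riemann-Roch theorems.

By Yau's theorem \cite{Yau}, the class $[\omega]$ contains a Ricci-flat K\"ahler form $\omega'$. A Ricci-flat K\"ahler metric on a closed manifold with vanishing real $c_2$ is flat \cite[Chapter IV]{Kob}. Thus $X=\C^n/G$, where $G$ is a Bieberbach group of holomorphic isometries, whose linear parts form a finite group.

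Let $\Lambda\cong\Z^n$ be the fundamental group of a fiber. Since $X$ and the fiber are aspherical, the homotopy exact sequence shows that $\tilde Y$ is a $K(\Z^r,2)$, where $\Z^r$ is the kernel of $\Lambda\to G$. As $\tilde Y$ is finite dimensional, $r=0$. So $\Lambda$ is a normal abelian subgroup of $G$.

Let $\gamma\in\Lambda$ have linear part $\gamma_0$. Its commutator with a translation $w\in G$ is the translation by $(\gamma_0-1)w$. This lies in $\Lambda$, so it commutes with $\gamma$. Hence $(\gamma_0-1)^2=0$, and $\gamma_0=1$ because $\gamma_0$ is unitary. Thus $\Lambda$ consists of translations, and $\tilde X=\C^n/\Lambda$. The monodromy is given by the linear parts of $G$, so it is finite.

The fibers are Lagrangian and $[\omega']=[\omega]$, so $\omega'$ vanishes on $\Lambda\otimes\R$. There are therefore linear coordinates $(x',\theta')\in\R^n\times T^n$ on $\tilde X$ in which $\omega'=dx'_i\wedge d\theta'^i$ and $J$ is given by a constant matrix $\ii Q'$. The holomorphic bundle $L$ on $X$ has a hermitian metric $h'$ of curvature $-\ii\omega'$. After a translation of $x'$, the Chern connection of $h'$ on $L^k$ is $d-\ii kx'\cdot d\theta'$ in a unitary trivialization over $\tilde X$. For $l\in\Z^n$ the section
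\[
\exp\left(\ii\,l\cdot\theta'-\frac k2\Big(x'-\frac lk\Big)\cdot Q'^{-1}\Big(x'-\frac lk\Big)\right)
\]
is holomorphic, and these sections represent all the homotopy classes. They are square integrable for $(h',\omega')$, and so for $(h,\omega)$ by the compactness of $X$.
\end{proof}

\begin{lem}\label{winding}
Let $f\colon\R/2\pi\Z\to\C\setminus\{0\}$ be smooth with winding number zero. Then, for every $\beta\in\R$,
\[
\int|f'-\ii\beta f|^2d\theta\ge\frac{\min\{\beta^2,1\}}{4\pi^2}\int|f|^2d\theta .
\]
\end{lem}
\begin{proof}
Write $f=\sum f_je^{\ii j\theta}$, normalized by $\sum|f_j|^2=1$, and put $I=\sum(j-\beta)^2|f_j|^2$. Let $l$ be an integer nearest to $\beta$. If $l=0$, then $I\ge\beta^2$. Suppose that $l\ne0$ and $I<1/4\pi^2$. Since $\sum_{j\ne l}(j-\beta)^{-2}\le\pi^2$, the Cauchy-Schwarz inequality gives $\sum_{j\neq l}|f_j|<\frac12$. Then
\[
|f-f_le^{\ii l\theta}|<\tfrac12<|f_l|
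\]
everywhere. So $f$ has winding number $l$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Write $\delta=\delta(J)$, and assume $\delta\le1$. All constants below are independent of $J$.

The monodromy is finite, so it preserves a Euclidean norm $|\cdot|$ in the action coordinates. This makes $Y$ a closed flat manifold. Hence the action coordinates identify $\tilde Y$ with $\R^n$, on which $\Gamma$ acts freely and cocompactly by isometries.

Fix $b\in Y_k$ and a lift of $b$. As $\tilde Y$ is contractible, there are global action-angle coordinates on $\tilde X$ \cite{Dui}. We choose them, and a unitary trivialization of $L^k$, so that the lift is $x=0$ and $\nabla=d-\ii kx\cdot d\theta$. These choices do not involve $J$. The group $\Gamma$ changes the frame $\del_\theta$ only by finitely many matrices, so $|\del_{\theta^i}|_{g_J}\le C\delta$ on $\tilde X$.

Let $\mathcal F\subset\R^n$ be the Dirichlet domain of $\Gamma$ centered at $0$. The preimage of $Y_k$ is the lattice $k^{-1}\Z^n$. Counting its points in large balls gives $\#Y_k=k^n\int_{\mathcal F}dx$. By Lemma \ref{cover}, this is $\dim H^0(X_J,L^k)$, in agreement with \cite{And}.

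By Lemma \ref{cover}, there is a nowhere vanishing holomorphic section $\sigma$ on $\tilde X$ with $\|\sigma\|_{L^2}=1$ which is homotopic to the constant section. Put $V(x)=\min\{|x|^2,1\}$. For a compactly supported Lipschitz function $\chi(x)$, we apply Lemma \ref{winding} to $\sigma$ on every circle in the direction $\theta^i$, with $\beta=kx_i$. Together with $\nabla^*\nabla\sigma=kn\sigma$, this gives
\[
\frac1{C\delta^2}\int V\chi^2|\sigma|^2\le\int|\nabla(\chi\sigma)|^2_{g_J}
=\int\left(kn\chi^2+|d\chi|_{g_J}^2\right)|\sigma|^2 .
\]
The Hamiltonian vector field of $\chi$ is $\pm\del_x\chi\cdot\del_\theta$, so $|d\chi|_{g_J}\le C\delta|\del_x\chi|$. Since $\sigma\in L^2$, a cutoff argument allows us to take $\chi=e^{\min\{|x|,T\}}$ for any $T>0$. We obtain
\[
\int V\chi^2|\sigma|^2\le C\delta^2\int\chi^2|\sigma|^2\le C\delta^2\left(e^2+\int V\chi^2|\sigma|^2\right).
\]
For small $\delta$ we absorb the last term and let $T\to\infty$. Thus
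\begin{equation}\label{agmon}
\int_{\tilde X}Ve^{2|x|}|\sigma|^2\le C\delta^2 .
\end{equation}

For $\gamma\neq1$, the set $\gamma\mathcal F$ avoids a fixed ball around $0$, and $|x|\ge|\gamma(0)|-C$ on it. By \eqref{agmon} and the polynomial growth of $\Gamma$,
\[
\sum_{\gamma\ne1}\|\sigma\|_{L^2(\gamma\mathcal F\times T^n)}\le C\delta\sum_{\gamma}e^{-|\gamma(0)|}\le C\delta .
\]
Hence $\vartheta:=\sum_{\gamma\in\Gamma}\gamma^*\sigma$ converges in $L^2_{\rm loc}$, and descends to a holomorphic section on $X$. On $\mathcal F\times T^n$ it differs from $\sigma$ by $O(\delta)$ in $L^2$. So $\|\vartheta\|=1+O(\delta)$, and \eqref{agmon} gives \eqref{moment} for $\vartheta_b:=\vartheta/\|\vartheta\|$.

By \eqref{moment}, the inner product of $\vartheta_b$ and $\vartheta_{b'}$ is $O(\delta)$ for $b\ne b'$. For small $\delta$ these $\#Y_k$ sections are therefore linearly independent, and form a basis.

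Finally $\|\nabla\vartheta_b\|^2=kn$, so in a chart around $\mu^{-1}(b)$ the functions $\del_{\theta^i}|\vartheta_b|^2$ are $O(\delta)$ in $L^1$. Any weak limit of $|\vartheta_b|^2\omega^n/n!$ as $\delta\to0$ is thus a probability measure on $\mu^{-1}(b)$ which is invariant under the translations in $\theta$.
\end{proof}

\section{Examples}\label{sec ex}
Let $X=(\R/\Z)\times(\R/2\pi\Z)$, $\omega=dx\wedge d\theta$ and $\mu=x$. The sections of $L$ are the functions with $f(x+1,\theta)=e^{\ii\theta}f(x,\theta)$, and $\nabla=d-\ii x\,d\theta$. The fiber $X_0$ is Bohr-Sommerfeld. Every compatible almost complex structure on $X$ is integrable.

\subsection{A limit which is not Riemannian}
Let $A_s=\ii sQ(\theta)$ with $Q>0$ nonconstant. Then $\spadesuit$ holds. The inequality $H_{\ii Q}(\xi,\eta+v')\le1$ means $(\eta+v')^2\le Q(1-\xi^2Q)$. Hence the unit ball of $N$ is
\[
\left\{(\xi,\eta);\ \xi^2\max Q\le1,\ \ |\eta|\le\big\langle\sqrt{Q(1-\xi^2Q)}\big\rangle\right\}.
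\]
Its boundary contains two line segments, so $S_{1,N}$ is not Riemannian. By Theorem \ref{main3}, the eigenvalues of the $\delb$-Laplacian on $L$ nevertheless converge to $0,1,2,\ldots$.

\subsection{Convergent polarizations without localization}
For a constant $A\in\HH$, the space $H^0(X_J,L)$ is spanned by
\[
\vartheta=\sum_{l\in\Z}\exp\Big(\ii\,l\theta+\frac{\ii}{2\bar A}(x-l)^2\Big).
\]
Take $A_s=s/(1-\ii s)$. This family is smooth up to $s=0$, and the polarizations converge to the real one. But $1/\bar A_s=s^{-1}+\ii$, so the mean of $|\vartheta|^2$ over the fiber $X_x$ is $\sum_le^{-(x-l)^2}$ for every $s$. Thus $\delta(J)\to0$ in Theorem \ref{main4} cannot be replaced by the convergence of the polarizations. The choice $A=\ii\delta^2$ shows that the order $\delta^2$ in \eqref{moment} is optimal.

\subsection{Collapsing orbits over a Bohr-Sommerfeld fiber}
Put
\[
\eps=e^{-1/s},\qquad Q_s(\theta)=\frac{s^2}{s^2+\sin^2(\theta/2)},\qquad A_s=\ii\,\eps^2Q_s .
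\]
The family extends smoothly to $s=0$ by $A_0=0$. Since $\delta(J_s)\le C\eps$, Theorem \ref{main4} applies. The fibers have length $\eps\ell_s$, where $\ell_s=\int_0^{2\pi}\sqrt{Q_s}\,d\theta\to0$.

Put $r=\sqrt{\ell_s}$. Starting from $(0,0)$, move along $\theta=0$ to $x=r\eps$, go $j$ times around the fiber, and return, where $0\le j\le(r\eps)^{-1}$. As $Q_s(0)=1$, this loop has length at most $2r+\ell_s/r=3r$. Its horizontal lift changes $t$ by $2\pi jr\eps$. So the $S^1$-orbit over $(0,0)$ has diameter at most $3r+2\pi r\eps$, which tends to $0$, although $X_0$ is Bohr-Sommerfeld. In Theorem \ref{general} (a) the orbits do not collapse. Therefore $\clubsuit$ cannot be replaced by the smooth convergence of the polarizations together with the shrinking of the fibers, even for K\"ahler structures on the $2$-torus.

\begin{thebibliography}{99}
\bibitem{Agm} S. Agmon, {\em Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton Univ. Press, 1982.
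\bibitem{And} J. E. Andersen, Geometric quantization of symplectic manifolds with respect to reducible non-negative polarizations, {\em Comm. Math. Phys.} 183 (1997), 401--421.
\bibitem{BFMN} T. Baier, C. Florentino, J. M. Mour\~ao and J. P. Nunes, Toric K\"ahler metrics seen from infinity, quantization and compact tropical amoebas, {\em J. Differential Geom.} 89 (2011), 411--454.
\bibitem{BMN} T. Baier, J. M. Mour\~ao and J. P. Nunes, Quantization of abelian varieties: distributional sections and the transition from K\"ahler to real polarizations, {\em J. Funct. Anal.} 258 (2010), 3388--3412.
\bibitem{Dui} J. J. Duistermaat, On global action-angle coordinates, {\em Comm. Pure Appl. Math.} 33 (1980), 687--706.
\bibitem{Eva} L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, {\em Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.
\bibitem{Fed} H. Federer, Real flat chains, cochains and variational problems, {\em Indiana Univ. Math. J.} 24 (1974), 351--407.
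\bibitem{FLS} A. Florio, M. Leguil and A. Sorrentino, On the rigidity of the stable norm and Mather's $\beta$-function for geodesic flows, arXiv:2511.12226.
\bibitem{Fol} G. B. Folland, {\em Harmonic analysis in phase space}, Princeton Univ. Press, 1989.
\bibitem{FFY} H. Fujita, M. Furuta and T. Yoshida, Torus fibrations and localization of index I, {\em J. Math. Sci. Univ. Tokyo} 17 (2010), 1--26.
\bibitem{Gro} M. Gromov, {\em Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.
\bibitem{Hat} K. Hattori, The geometric quantizations and the measured Gromov-Hausdorff convergences, arXiv:1909.06796.
\bibitem{HatK3} K. Hattori, Spectral convergence in geometric quantization on $K3$ surfaces, arXiv:2011.11833.
\bibitem{HY1} K. Hattori and M. Yamashita, Spectral convergence in geometric quantization --- the case of non-singular Lagrangian fibrations, arXiv:1912.07994.
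\bibitem{HY2} K. Hattori and M. Yamashita, Spectral convergence in geometric quantization --- the case of toric symplectic manifolds, arXiv:2002.12495.
\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, {\em Homogenization of differential operators and integral functionals}, Springer, 1994.
\bibitem{Kob} S. Kobayashi, {\em Differential geometry of complex vector bundles}, Princeton Univ. Press, 1987.
\bibitem{MNS} F. C. Marques, A. Neves and A. Sun, Rigidity and non-rigidity of the stable norm on $T^n$, arXiv:2608.15376.
\bibitem{Yau} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I, {\em Comm. Pure Appl. Math.} 31 (1978), 339--411.
\bibitem{Yos} T. Yoshida, Adiabatic limit, theta function, and geometric quantization, {\em SIGMA} 20 (2024), 065, 52 pages.
\end{thebibliography}
\end{document}
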